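# Scott's D∞ from a recursion on casts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that Scott's $D_\infty$ is isomorphic to its own function space, in constructive and predicative univalent foundations. The maps between the finite stages are usually defined as composites of embeddings or projections. We define them instead by the recursion for higher-order casts. The equation linking the inverse limit to its function space then holds by definition, and the theorem follows from one lemma. No colimit, limit–colimit coincidence or diagonalisation of a double supremum is used.

## 1. Introduction

Write $[A,B]$ for the dcpo of Scott continuous maps from $A$ to $B$. The foundations and universe levels are fixed in Section 2.

Let $D_0$ be a dcpo, and put $D_{n+1}=[D_n,D_n]$. Let $e_0:D_0\to D_1$ and $p_0:D_1\to D_0$ be continuous maps with
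$$p_0e_0=\mathrm{id},\qquad e_0p_0\sqsubseteq\mathrm{id}.$$
Define $e_n:D_n\to D_{n+1}$ and $p_n:D_{n+1}\to D_n$ by
$$e_{n+1}(g)=e_n\circ g\circ p_n,\qquad p_{n+1}(h)=p_n\circ h\circ e_n.$$
Finally, let
$$D_\infty=\Big\{x:\prod_n D_n \;\Big|\; p_n(x_{n+1})=x_n\text{ for all }n\Big\},$$
ordered coordinatewise.

**Theorem.** *Constructively and predicatively, there is an isomorphism of dcpos $D_\infty\cong[D_\infty,D_\infty]$. Moreover, $D_0$ embeds in $D_\infty$, and $D_\infty$ has a least element if $D_0$ does.*

### Previous proofs

The theorem is due to Scott [10, Theorem 4.4], who proved it classically for continuous lattices. Hindley and Seldin [7, Chapter 16] give an elementary textbook account. The standard streamlined proof is that of Smyth and Plotkin [12]; see also [1]. It shows that limits of projections coincide with colimits of embeddings, and that the function space construction preserves these bilimits. Ericson's recent Lean formalisation [4] follows Scott. Filter models give another construction of reflexive domains, but identifying one with the inverse limit above takes a further argument.

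The constructive and predicative theorem is due to de Jong and Escardó [3], with a full treatment by de Jong [2, Theorem 8.16]. There $D_0$ is the lifting of the unit type, and the proof follows Scott after developing directed bilimits.

### What is new

The contribution is the proof. The isomorphism and the approximation formula (5) below are Scott's.

The usual proofs define $c_{m,n}:D_m\to D_n$ by comparing $m$ with $n$ and composing a string of $e$'s or $p$'s. We take the rule
$$c_{m+1,n+1}(g)=c_{m,n}\circ g\circ c_{n,m}$$
as the *definition*. This rule says exactly that the canonical map $\Psi:[D_\infty,D_\infty]\to D_\infty$ sends each finite-stage function to the corresponding finite-stage element. As a result, only $\Psi$ has to be studied, and the usual work changes as follows.

| Step in the usual proofs | Here |
|---|---|
| Show that each $(e_n,p_n)$ is an embedding–projection pair, form composites, and check their compatibility | One lemma, proved by a three-line calculation |
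| Show that each element is the supremum of its finite stages | Kept, as an instance of that lemma |
| Check a second cocone or chain in the function space, to construct the inverse $\Phi$ | No calculation: the chain is reflected along $\Psi$ |
| Prove both inverse laws, by collapsing double suprema or by preservation and uniqueness of bilimits | One line shows that $\Psi$ reflects order; surjectivity comes from the definition |

The recursion is the familiar rule for coercions and casts between function types [5, 6]. New and Ahmed [9] use embedding–projection pairs to analyse casts, and we use the connection in the opposite direction. For maps defined as composites, composition laws like our lemma are standard [7]. Its equality case also parallels the factorisation of casts in Siek and Wadler [11]. To my knowledge, this recursion has not previously been used to define the transition maps and so prove the theorem.

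Section 5 recovers de Jong's exact statement, with the same dcpo, universe levels and maps. His general theory of directed bilimits is neither used nor reproved. The present proof has not been machine-checked.

## 2. Conventions

We work in the setting of [2]: Martin-Löf type theory with universes, function extensionality, propositional extensionality and propositional truncation. We assume no excluded middle, choice or resizing.

A *dcpo* is a poset, with carrier and order relation in $\mathcal U_1$, that has suprema of directed families indexed by types in $\mathcal U_0$. Carriers are sets; this is in fact automatic [8, Lemma 3.11]. A map is *continuous* if it is monotone and preserves these suprema. A *chain* is an increasing sequence.

The continuous maps $A\to B$ form a dcpo $[A,B]$, with pointwise order and suprema. Indeed, let $f$ be the pointwise supremum of a directed family of continuous maps $f_i$, and let $(a_j)$ be directed. Then
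$$f\big(\textstyle\bigsqcup_j a_j\big)\sqsubseteq b\iff \forall i,j.\ f_i(a_j)\sqsubseteq b\iff\forall j.\ f(a_j)\sqsubseteq b,$$
so $f$ is continuous. Since suprema are pointwise, composition of continuous maps is continuous in each argument. Hence all $e_n$ and $p_n$ are continuous.

It follows that $D_\infty$ is closed under coordinatewise directed suprema, so it is a dcpo. The maps $P_n(x)=x_n$ are continuous, and a map into $D_\infty$ is continuous if its coordinates are.

These constructions stay in $\mathcal U_1$. Their carriers and orders are formed by quantifying over $\mathcal U_0$, over types in $\mathcal U_0$ and over types in $\mathcal U_1$, and $\mathcal U_0:\mathcal U_1$.

## 3. Casts

Write $n'=\max(n-1,0)$. Every element of $D_n$ can be viewed as a function on $D_{n'}$, by means of the maps
$$s_n:D_n\to[D_{n'},D_{n'}],\qquad r_n:[D_{n'},D_{n'}]\to D_n,$$
where $(s_0,r_0)=(e_0,p_0)$ and $s_n=r_n=\mathrm{id}$ for $n>0$. Thus $s_nr_n\sqsubseteq\mathrm{id}$, with equality if $n>0$.

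Define the *casts* $c_{m,n}:[D_m,D_n]$ by recursion on $m+n$. Put $c_{0,0}=\mathrm{id}$, and otherwise put
$$c_{m,n}(a)=r_n\big(c_{m',n'}\circ s_m(a)\circ c_{n',m'}\big).\tag{1}$$
The right side is continuous in $a$. Equation (1) also holds for $m=n=0$, because $p_0e_0=\mathrm{id}$. For positive indices it reads
$$c_{m+1,n+1}(g)=c_{m,n}\circ g\circ c_{n,m}.\tag{2}$$
The casts include the maps we started with:
$$c_{n,n}=\mathrm{id},\qquad c_{n,n+1}=e_n,\qquad c_{n+1,n}=p_n.\tag{3}$$
These equations hold at $n=0$ by (1), and pass from $n$ to $n+1$ by (2).

**Lemma.** *For all $l,m,n$ we have $c_{m,n}\,c_{l,m}\sqsubseteq c_{l,n}$, with equality if $m\ge\min(l,n)$.*

*Proof.* Use induction on $l+m+n$. If $m=\min(l,n)=0$, then one factor is $c_{0,0}=\mathrm{id}$ and equality holds. Otherwise the indices are not all zero, so the induction hypothesis applies to $(l',m',n')$ and $(n',m',l')$. For $a:D_l$ and $g=s_l(a)$,
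$$
\begin{aligned}
c_{m,n}(c_{l,m}(a))
&=r_n\big(c_{m',n'}\circ (s_mr_m)(c_{l',m'}\circ g\circ c_{m',l'})\circ c_{n',m'}\big)\\
&\sqsubseteq r_n\big(c_{m',n'}\,c_{l',m'}\circ g\circ c_{m',l'}\,c_{n',m'}\big)\\
&\sqsubseteq r_n\big(c_{l',n'}\circ g\circ c_{n',l'}\big)=c_{l,n}(a).
\end{aligned}
$$
If $m\ge\min(l,n)$, then $m>0$, since the first case is excluded. Also $m'\ge\min(l',n')$. So both inequalities are equalities. ∎

## 4. Proof of the theorem

**The map $\Psi$.** By (3) and the Lemma, $p_n\,c_{m,n+1}=c_{m,n}$ and $c_{m+1,n}\,e_m=c_{m,n}$. The first equation shows that
$$E_m(a)=(c_{m,n}(a))_n$$
defines a continuous map $E_m:D_m\to D_\infty$. The second shows that $E_{m+1}e_m=E_m$.

Define $\Psi:[D_\infty,D_\infty]\to D_\infty$ by
$$\Psi(f)_{n+1}=P_n\circ f\circ E_n,\qquad \Psi(f)_0=p_0(\Psi(f)_1).$$
This sequence lies in $D_\infty$ because $p_nP_{n+1}\circ f\circ E_{n+1}e_n=P_n\circ f\circ E_n$. The map $\Psi$ is continuous because its coordinates are. For $g:D_{m+1}$ we have
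$$\Psi(E_m\circ g\circ P_m)=E_{m+1}(g).\tag{4}$$
Indeed, coordinate $n+1$ of this equation is the definition (2), and coordinate $0$ is determined by coordinate $1$.

**Approximation.** For $x:D_\infty$, the Lemma gives
$$c_{m,n}(x_m)=c_{m,n}(c_{m+1,m}(x_{m+1}))\sqsubseteq c_{m+1,n}(x_{m+1}),$$
with equality if $m\ge n$. So the elements $E_m(x_m)$ form a chain, whose $n$-th coordinate equals $c_{n,n}(x_n)=x_n$ from $m=n$ onwards. Therefore
$$x=\bigsqcup_m E_m(x_m),\qquad\text{and}\qquad P_n=c_{m,n}P_m\quad\text{for }m\ge n.\tag{5}$$

**$\Psi$ reflects order.** For continuous $f$, the two parts of (5) give
$$f(x)_n=\bigsqcup_{m\ge n}P_n\big(f(E_m(x_m))\big)=\bigsqcup_{m\ge n}c_{m,n}\big(\Psi(f)_{m+1}(x_m)\big).$$
The right side is monotone in $\Psi(f)$. Hence $\Psi(f)\sqsubseteq\Psi(h)$ implies $f\sqsubseteq h$. In particular, $\Psi$ is injective.

**$\Psi$ is onto.** Given $x:D_\infty$, put $f_m=E_m\circ x_{m+1}\circ P_m$. By (4), $\Psi(f_m)=E_{m+1}(x_{m+1})$, and these elements form a chain with supremum $x$. Since $\Psi$ reflects order, the $f_m$ form a chain too. Put $\Phi(x)=\bigsqcup_m f_m$. Continuity of $\Psi$ gives $\Psi(\Phi(x))=x$.

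Thus $\Psi$ is an order isomorphism with inverse $\Phi$. Order isomorphisms preserve all existing suprema, so $\Phi$ is continuous.

Finally, $P_0E_0=\mathrm{id}$, so $E_0$ embeds $D_0$ in $D_\infty$. If $\bot$ is least in $D_0$, then $E_0(\bot)\sqsubseteq E_0(x_0)\sqsubseteq x$ for every $x$, by (5). ∎

The proof is constructive and predicative. Its only case distinctions concern natural numbers, the suprema it forms are those of chains, and the inverse is given by an explicit formula.

## 5. De Jong's statement

**Corollary** ([2, Theorem 8.16], with Proposition 8.7 and Remark 8.17). *Let $D_0=\mathcal L_{\mathcal U_0}(\mathbf 1)$, with $e_0(a)=\lambda b.\,a$ and $p_0(g)=g(\bot)$. Then $D_\infty$ is a pointed $\mathcal U_0$-dcpo with carrier and order in $\mathcal U_1$, and it has an element different from $\bot$. The maps $\Phi$ and $\Psi$ of [2] are mutually inverse continuous maps between $D_\infty$ and $[D_\infty,D_\infty]$.*

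*Proof.* Let $\Omega$ be the type of propositions in $\mathcal U_0$, ordered by implication. It has a least element, false, which differs from true. Existential quantification gives suprema of all families indexed in $\mathcal U_0$.

By definition, $\mathcal L_{\mathcal U_0}(\mathbf 1)=\sum_{Q:\Omega}(Q\to\mathbf 1)$, where $(Q,u)\sqsubseteq(R,v)$ means that $Q$ implies $(Q,u)=(R,v)$. The carrier and order lie in $\mathcal U_1$. By function and propositional extensionality, the first projection is an order isomorphism onto $\Omega$. So $D_0$ is a pointed dcpo with an element different from $\bot$.

The maps $e_0$ and $p_0$ are continuous because suprema in $D_1$ are pointwise. Clearly $p_0e_0=\mathrm{id}$. Also $e_0p_0\sqsubseteq\mathrm{id}$, since $g(\bot)\sqsubseteq g(b)$ for monotone $g$. So the Theorem applies.

It remains to check that our maps are those of [2]. There the embedding $D_m\to D_\infty$ has $n$-th coordinate
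$$(p_n\cdots p_{k-1})\circ(e_{k-1}\cdots e_m)\qquad\text{for any }k\ge m,n.$$
By (3) and the Lemma, this equals $c_{k,n}\,c_{m,k}=c_{m,n}$. So that embedding is $E_m$, and the two definitions of $\Psi$ coincide.

The map $\Phi$ of [2] is the unique continuous map with
$$\Phi(E_{m+1}(g))=E_m\circ g\circ P_m\qquad\text{for all }m\text{ and }g.$$
(The condition imposed there at stage $0$ follows from these, since $E_0=E_1e_0$.) Our $\Phi$ satisfies these equations by (4), and they determine a continuous map by (5). ∎

## References

1. S. Abramsky and A. Jung, *Domain theory*, in Handbook of Logic in Computer Science, vol. 3, Oxford University Press, 1994.
2. T. de Jong, *Domain theory in univalent foundations I: Directed complete posets and Scott's $D_\infty$*, arXiv:2407.06952, 2024.
3. T. de Jong and M. H. Escardó, *Domain theory in constructive and predicative univalent foundations*, CSL 2021; arXiv:2008.01422.
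4. L. W. Ericson, *A Lean 4 formalization of Scott's Continuous Lattices (1972)*, arXiv:2606.30782, 2026.
5. R. B. Findler and M. Felleisen, *Contracts for higher-order functions*, ICFP 2002.
6. F. Henglein, *Dynamic typing: syntax and proof theory*, Science of Computer Programming 22 (1994).
7. J. R. Hindley and J. P. Seldin, *Lambda-Calculus and Combinators: An Introduction*, Cambridge University Press, 2008.
8. N. Kraus, M. Escardó, T. Coquand and T. Altenkirch, *Notions of anonymous existence in Martin-Löf type theory*, Logical Methods in Computer Science 13 (2017).
9. M. S. New and A. Ahmed, *Graduality from embedding-projection pairs*, ICFP 2018; arXiv:1807.02786.
10. D. S. Scott, *Continuous lattices*, in Toposes, Algebraic Geometry and Logic, Lecture Notes in Mathematics 274, Springer, 1972.
11. J. G. Siek and P. Wadler, *Threesomes, with and without blame*, POPL 2010.
12. M. B. Smyth and G. D. Plotkin, *The category-theoretic solution of recursive domain equations*, SIAM Journal on Computing 11 (1982).
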